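\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\Q}{\mathcal Q}
\newcommand{\M}{\mathcal M}
\newcommand{\Se}{\mathscr S_\varepsilon}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\Ma}{\mathrm{Ma}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rmq}[theo]{Remark}
\numberwithin{equation}{section}

\title[On weak Boltzmann shocks]{Global uniqueness of weak shock profiles
for the hard-sphere Boltzmann equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

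\begin{document}

\begin{abstract}
We show that a weak shock wave in a gas of hard spheres has only one kinetic
profile. Such a profile was constructed by Caflisch and Nicolaenko, and it was
known to be unique among solutions which stay uniformly close to a Maxwellian
in a Gaussian weighted norm. We remove this restriction. There is
$\Ma^\sharp>1$ such that, for Mach numbers in $(1,\Ma^\sharp)$, every
nonnegative steady solution which has the fluxes of the shock and a bounded
moment of some order $k>3$ is one of the two end states or a translate of that
profile. The threshold does not depend on the size of the moment, and no
entropy bound, pointwise bound or behaviour at infinity is assumed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study here the internal structure of a plane shock wave in a dilute gas of
hard spheres. In a frame moving with the shock, the density $f(x,v)$ of
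particles with position $x\in\R$ and velocity $v=(v_1,v_2,v_3)\in\R^3$ solves
the steady Boltzmann equation
\begin{equation}\label{BE}
v_1\partial_x f=\Q(f,f)=\Q^+(f,f)-\nu_f\,f .
\end{equation}
The gain operator and the collision frequency are
$$\Q^+(f,g)(v)=\int_{\R^3\times\Sp}|v-v_*|\,f(v')g(v'_*)\dd\sigma\dd v_*,
\qquad \nu_f(v)=\int_{\R^3}|v-v_*|\,f(v_*)\dd v_*,$$
where $\mathrm d\sigma$ is the uniform probability measure on $\Sp$ and
$$v'=\frac{v+v_*}2+\frac{|v-v_*|}2\,\sigma,\qquad
v'_*=\frac{v+v_*}2-\frac{|v-v_*|}2\,\sigma .$$
The operator $\Q^+$ is symmetric, and we set
$\Q(f,g)=\Q^+(f,g)-\frac12(\nu_f\,g+\nu_g\,f)$. We write
$\jb v=\sqrt{1+|v|^2}$ and $\|g\|_{L^1_k}=\int|g|\jb v^k\dd v$.

By a \emph{steady flow} we mean a distributional solution of \eqref{BE} on
$\R\times\R^3$ such that
\begin{equation}\label{class}
f\ge0,\qquad f\in L^\infty\big(\R;L^1_k(\R^3)\big)\quad\text{for some }k>3 .
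\end{equation}
Three moments are already needed to define the energy flux. For a steady flow
$\Q^+(f,f)$ and $\nu_ff$ belong to $L^\infty(\R;L^1_{k-1})$. We may and do
assume that $f(\cdot,v)$ is locally absolutely continuous for a.e.\ $v$, and
that $x\mapsto v_1f(x)$ is Lipschitz with values in $L^1_{k-1}$. By Fatou's
lemma the bound in $L^1_k$ then holds at every $x$.

\subsection{Shock profiles}

The fluxes $\int v_1\,(1,v,|v|^2)f\dd v$ of a steady flow do not depend on
$x$. Suppose that the mass flux is not zero. By a reflection, a Galilean
transformation in $(v_2,v_3)$ and a scaling
$f\mapsto\alpha f(\alpha\lambda^{-3}x,\lambda v)$, we can arrange that
\begin{equation}\label{flux}
\int_{\R^3}v_1f\dd v=\int_{\R^3}v_1^2f\dd v=1,\qquad
\int_{\R^3}v_1v_2f\dd v=\int_{\R^3}v_1v_3f\dd v=0 .
\end{equation}
The Maxwellians which satisfy \eqref{flux} are
$$M_u(v)=\frac{1}{u\,(2\pi T_u)^{3/2}}
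\exp\Big(-\frac{|v-(u,0,0)|^2}{2T_u}\Big),\qquad T_u=u(1-u),\quad 0<u<1,$$
and the energy flux of $M_u$ is $5u-4u^2$. It is largest at the \emph{sonic
Maxwellian} $\M=M_{5/8}$. For $0<\eps<3/8$, the value
\begin{equation}\label{eflux}
\int_{\R^3}v_1|v|^2f\dd v=\frac{25}{16}-4\eps^2
\end{equation}
is taken by exactly two of them, $M_-=M_{5/8+\eps}$ and $M_+=M_{5/8-\eps}$.
These are the upstream and downstream states of the Rankine--Hugoniot shock
with Mach number
$$\Ma=\Big(\frac{15+24\eps}{15-40\eps}\Big)^{1/2},$$
and every stationary shock of the monatomic Euler equations can be put in this
form. We denote by $\Se$ the set of \emph{all} steady flows satisfying
\eqref{flux} and \eqref{eflux}. It is invariant under translations in $x$ and
contains the constants $M_\pm$. For weak shocks, a third solution was
constructed by Caflisch and Nicolaenko \cite{CN}. Liu and Yu \cite{LY1} proved
that it is nonnegative, and sharp estimates are in \cite{MZ}.

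\begin{theo}[\cite{CN,LY1,MZ}]\label{existence}
For every small enough $\eps>0$ there is $\mathcal F_\eps\in\Se$, bounded by a
Gaussian in $v$ uniformly in $x$, such that $\mathcal F_\eps(x)\to M_\pm$ as
$x\to\pm\infty$.
\end{theo}

For the compressible Navier--Stokes equations, Gilbarg \cite{Gi} showed in 1951
that the profile of a shock is unique up to translation. For \eqref{BE} the
known uniqueness results are local. Those of \cite{CN,MZ} concern solutions
lying within $O(\eps)$ of an explicit approximation, in norms with the weight
$\M^{-1/2}$. The strongest ones come from the center manifolds of Liu and Yu
\cite{LY2} and of Pogan and Zumbrun \cite{PZ}, which capture the solutions
that remain for all $x$ in a small neighbourhood of $\M$, again in a Gaussian
weighted space. The recent constructions for non-cutoff kernels \cite{Wy} and
for mixtures \cite{DLZ} are perturbative as well. These results leave open
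whether the same weak shock has other profiles, which go far from equilibrium
inside the layer or decay slowly in $v$. We prove that it has none.

\begin{theo}\label{main}
There is $\eps^\sharp>0$ such that, for every $\eps\in(0,\eps^\sharp)$,
$$\Se=\{M_-,M_+\}\cup\big\{\mathcal F_\eps(\cdot+a)\,;\ a\in\R\big\}.$$
\end{theo}

Because $k>3$ in \eqref{class}, a steady flow which converges to a Maxwellian
in the sense of distributions in $v$ has the fluxes of that Maxwellian. Undoing
the normalization, we obtain the following.

\begin{cor}
There is $\Ma^\sharp>1$ with the following property. If two Maxwellians are the
end states of a stationary shock with Mach number in $(1,\Ma^\sharp)$, then
exactly one steady flow, up to translation, converges to them weakly as
$x\to\pm\infty$.
\end{cor}

\begin{rmq}
The number $\eps^\sharp$ is absolute. It depends neither on $k$ nor on the norm
of $f$ in \eqref{class}. One step of the proof uses compactness, so we give no
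numerical value for it. Strong shocks and other collision kernels are not
covered.
\end{rmq}

\subsection{Method of proof and plan of the paper}

Equation \eqref{BE} is not an evolution equation in $x$, since particles reach
each point from both sides. Thus closeness to $M_-$ cannot be propagated from
$-\infty$. Moreover, the fluxes do not control the density. They would allow,
for instance, a thin and very dense layer of particles with $v_1$ close to $0$.
The only smallness available is that of the total entropy production. We
proceed in three steps.

\begin{enumerate}
\item We prove that every $f\in\Se$ is bounded and decays faster than any power
of $|v|$, with constants which depend only on the supremum of its density. This
justifies the $H$-theorem, and shows that the total entropy production of $f$
is at most the entropy jump of the shock.

\item We prove that the whole set $\Se$ converges to $\M$ as $\eps\to0$,
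uniformly in $x$. This is the main step. We first obtain the convergence of
$|v_1|f$ in $L^1$, by measuring lengths with $\rho\dd x$, where $\rho$ is the
density. No bound on $\rho$ is then required. The energy flux need not pass to
the limit at this stage, so we identify the limit through the entropy flux:
$\M$ minimizes it among the Maxwellians with mass flux $1$ and momentum flux at
most $1$. An absolute bound on the density follows, then Gaussian tails.

\item Near $\M$, the spectral gap of the linearized operator shows that an
element of $\Se$ is determined by one scalar quantity at one point. This
quantity can be adjusted by a translation.
\end{enumerate}

Several ingredients come from earlier work. Uniform bounds, compactness towards
a Maxwellian and the spectral gap were combined to prove uniqueness for space
homogeneous dissipative models in \cite{MM,BL}. The entropy production was used
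to control large values of $f$ and small values of $v_1$ in a slab by Arkeryd
and Nouri \cite{AN}. For the time-dependent problem in one space dimension, Zhu
\cite{Zhu} uses it to recover the full relative speed from its normal
component, and Lemma \ref{rate} is an estimate of the same kind. We rely on
Povzner's inequality in the form given by Bobylev \cite{Bo}, on Carleman's
method for pointwise bounds \cite{Ca}, and on the partial sums of \cite{ACGM}
for exponential moments. The third step is a form of the center manifold
property of \cite{LY2,PZ}. We give a short direct proof, with a corrector which
is classical in half-space problems \cite{CGS}.

The first step is the object of Section \ref{sec:apost}, and the other two are
carried out in Section \ref{sec:unique}. Appendix \ref{app:gain} collects the
properties of $\Q^+$ that we need. Appendix \ref{app:comp} contains a
compactness lemma.

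\subsection{Notations}

We put $q=v-v_*$ and use the shorthands $g_*=g(v_*)$, $g'=g(v')$,
$g'_*=g(v'_*)$. The marginal of $g$ is
$\overline g(\xi)=\int_{\R^2}g(\xi,v_2,v_3)\dd v_2\dd v_3$. For a nonzero
$g\ge0$ with mean velocity $U$, we set
$$\rho(g)=\int g\dd v,\quad N(g)=\int|v_1|g\dd v,\quad
E(g)=\int|v-U|^2g\dd v,\quad P(g)=\iint|q|\,gg_*\dd v\dd v_* .$$
The entropy flux and the entropy production are
$$H(g)=\int v_1\,g\log g\dd v,\qquad
D(g)=\frac14\iiint|q|\,(g'g'_*-gg_*)\log\frac{g'g'_*}{gg_*}
\dd\sigma\dd v\dd v_*\in[0,\infty].$$
Since $(a-b)\log(a/b)\ge4(\sqrt a-\sqrt b)^2$, we have
\begin{equation}\label{hell}
\iiint|q|\Big(\sqrt{g'g'_*}-\sqrt{gg_*}\Big)^2\dd\sigma\dd v\dd v_*\le D(g),
\qquad \|\Q(g,g)\|_{L^1}\le2\sqrt{P(g)D(g)},
\end{equation}
where the second inequality follows from the first by Cauchy--Schwarz. Along a
steady flow we write $\rho(x)=\rho(f(x))$, and likewise for the other
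functionals. Finally $m_l(x)=\|f(x)\|_{L^1_l}$, and
$[G]=\sup_{a\in\R}\int_a^{a+1}G\dd x$ for a function $G\ge0$ on $\R$.

\section{A posteriori estimates on steady flows}\label{sec:apost}

In this section $0<\eps\le1/4$, $f\in\Se$ and $R=\sup_x\rho(x)<\infty$. Unless
otherwise stated, constants depend only on $R$ and on the order of the moment
under consideration. By \eqref{flux} and Cauchy--Schwarz, $\rho\ge1$.

Suppose that $\nu_f(x,v)\ge\lambda>0$ for all $x$ and all $v$ in some set. Then,
for a.e.\ $v$ in this set and all $x$,
\begin{equation}\label{duh}
f(x,v)=\int_0^\infty\exp\Big(-\int_0^t\nu_f(x-sv_1,v)\dd s\Big)\,
\Q^+(f,f)(x-tv_1,v)\dd t .
\end{equation}
Indeed, integrating \eqref{BE} from $x_n=-n\operatorname{sgn}v_1$ to $x$ leaves
a boundary term which is at most $f(x_n,v)e^{-\lambda(n-|x|)/|v_1|}$. The
functions $f(x_n,v)e^{-\lambda n/|v_1|}$ are summable over $n$ in
$L^1_{\rm loc}$, so they tend to $0$ a.e.

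\subsection{Moment estimates}

Only the normal component of the pressure is fixed by \eqref{flux}. Collisions
transfer this control to the other components, on average and without any
dependence on $R$.

\begin{lem}\label{energy}
We have $m_2\le2\rho(1+E)$ and, for every bounded interval $I$,
\begin{equation}\label{rhoE}
\int_I\rho E\dd x\le8\int_I\rho\dd x+8 .
\end{equation}
In particular $[m_2]\le34R$.
\end{lem}

\begin{proof}
We test \eqref{BE} with $|v_1|$. Since
$|v'_1|+|v'_{*1}|\ge|q|\,|\sigma_1|$, $\int|\sigma_1|\dd\sigma=\frac12$ and
$|q||v_1|\le\frac18|q|^2+2v_1^2$,
$$\frac{\mathrm d}{\mathrm dx}\int v_1|v_1|f\dd v
\ge\iint\Big(\frac{|q|^2}4-|q||v_1|\Big)ff_*\dd v\dd v_*
\ge\frac{\rho E}4-2\rho .$$
Here we used $\iint|q|^2ff_*=2\rho E$. As $|\int v_1|v_1|f\dd v|\le1$, this gives
\eqref{rhoE}. Next, \eqref{flux} gives $U_1=1/\rho$ and
$U_i=-\int v_1(v_i-U_i)f\dd v$ for $i=2,3$, whence $U_2^2+U_3^2\le E$. Therefore
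$m_2=\rho+E+\rho|U|^2\le\rho+E+1+\rho E\le2\rho(1+E)$.
\end{proof}

Averaged bounds can be turned into pointwise ones, at the price of doubling the
order.

\begin{lem}\label{avg}
If $l\ge1$ and $[m_{2l}]\le A$, then $\sup_xm_l\le C(R,l,A)$.
\end{lem}

\begin{proof}
For $|v_1|\le1/(2R)$ we have
$\nu_f\ge|\int(v_1-v_{*1})f_*\dd v_*|=|\rho v_1-1|\ge\frac12$. Also
$\jb v^l\Q^+(f,f)\le C\Q^+(\jb\cdot^lf,f)$, and by \eqref{marg} the marginal of
the last function is at most $\rho m_l$. From \eqref{duh}, Cauchy--Schwarz and
$m_l^2\le Rm_{2l}$, we get for a.e.\ $|\xi|\le1/(2R)$
$$\overline{\jb\cdot^lf(x)}(\xi)\le C\int_0^\infty e^{-t/2}m_l(x-t\xi)\dd t
\le C\Big(\int_0^\infty e^{-t/2}m_{2l}(x-t\xi)\dd t\Big)^{1/2}
\le C\Big(\frac A{|\xi|}\Big)^{1/2}.$$
This is integrable at $\xi=0$. The other velocities contribute at most
$2R\int|v_1|\jb v^lf(x)\dd v$ to $m_l(x)$. Integrate \eqref{BE} between $x$ and
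$y$, and average over $y\in[x,x+1]$. Since
$\|\Q(f,f)\|_{L^1_l}\le C\rho\,m_{l+1}$, this gives
$\int|v_1|\jb v^lf(x)\dd v\le C[m_{l+1}]\le CA$.
\end{proof}

\begin{prop}\label{moments}
For every $l\ge0$ we have $\sup_xm_l\le C(R,l)$.
\end{prop}

\begin{proof}
By Lemmas \ref{energy} and \ref{avg}, $\sup_xm_1\le C$. We may assume that
$k\le4$ in \eqref{class}, and we set $s=(k-1)/2\in(1,\frac32]$. For the moment,
constants may also depend on $s$. Given $n\ge2$ and $K\ge1$, define $\Psi$ by
$$\Psi(0)=0,\qquad\Psi'(z)=n\min\big(z^{n-1},K^{n-s}z^{s-1}\big).$$
This function is convex, and $\Psi(z)\le\min(z^n,C_Kz^s)$. Moreover
$\Psi(\theta z)\le\theta^s\Psi(z)$ for $\theta\le1$, and
$\Psi(\theta z)\le\theta^n\Psi(z)$ for $\theta\ge1$.

Write $z=\jb v^2$, and similarly $z_*,z',z'_*$. If $z_*\le z$, then
\eqref{povz} gives
$$\Delta:=\int_{\Sp}\big(\Psi(z')+\Psi(z'_*)\big)\dd\sigma-\Psi(z)-\Psi(z_*)
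\le\Big(\frac2{s+1}\Big(1+\frac{z_*}z\Big)^n-1\Big)\Psi(z).$$
Fix $\theta\le1/16$ so small that the last bracket is negative at
$z_*=\theta z$. If $z_*\le\theta z$, then $|q|\ge\jb v/2$, so
$|q|\Delta\le-c\jb v\Psi(z)$. If $\theta z<z_*\le z$, then
$|q|+\jb v\le C\jb{v_*}$. By symmetry we conclude that, for all $v,v_*$,
$$|q|\Delta\le-c\big(\jb v\Psi(z)+\jb{v_*}\Psi(z_*)\big)
+C\big(\jb{v_*}\Psi(z)+\jb v\Psi(z_*)\big),$$
with constants independent of $K$.

Let $\Phi=\int v_1\Psi(z)f\dd v$ and $A=\int\jb v\Psi(z)f\dd v$. By
\eqref{class} these functions of $x$ are bounded, $\Phi$ is Lipschitz, and
$|\Phi|\le A$. We have
$$\Phi'\le-c\rho A+Cm_1\int\Psi(z)f\dd v\le-c_0A+C .$$
For the last step we used $\rho\ge1$, $m_1\le C$ and
$\int\Psi(z)f\dd v\le A/L+RL^{2n}$ with $L$ large. Multiply by
$w=e^{-c_0|x-a|/2}$ and integrate over $\R$. This gives
$$c_0\int wA\dd x\le C+\int w'\Phi\dd x\le C+\frac{c_0}2\int wA\dd x,$$
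so $[A]\le C$. Letting $K\to\infty$, we get $[m_{2n+1}]\le C$. By Lemma
\ref{avg} all the moments are bounded. In particular \eqref{class} holds with
$k=4$, and repeating the argument with $s=\frac32$ removes the dependence on
$s$.
\end{proof}

\subsection{Pointwise bounds}

The fluxes also prevent $f$ from concentrating at one velocity.

\begin{lem}\label{freq}
There is $c=c(R)>0$ such that $\nu_f(x,v)\ge c\jb v$ for all $x$ and $v$.
\end{lem}

\begin{proof}
By \eqref{flux}, \eqref{eflux} and $\eps\le1/4$,
$$\int v_{*1}|v-v_*|^2f_*\dd v_*=\frac9{16}-4\eps^2+|v-(1,0,0)|^2\ge c\jb v^2 .$$
By Cauchy--Schwarz, the square of the left-hand side is at most
$\nu_f(v)\,m_5\jb v^3$.
\end{proof}

\begin{prop}\label{pointwise}
For every $l\ge0$ we have $f(x,v)\le C(R,l)\jb v^{-l}$ for a.e.\ $v$ and all
$x$.
\end{prop}

\begin{proof}
Let $h=\jb v^lf$. Since $\jb v\le\jb{v'}\jb{v'_*}$, we have
$\jb v^l\Q^+(f,f)\le\Q^+(h,h)$. By Proposition \ref{moments},
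$\sup_x\|h(x)\|_{L^1_1}\le C$. Thus \eqref{duh}, Lemma \ref{freq} and
\eqref{marg} give
\begin{equation}\label{hbar}
\overline{h(x)}\le C\qquad\text{for all }x .
\end{equation}
Fix $a\in\R$. With $c$ as in Lemma \ref{freq}, set $w(x)=e^{-c|x-a|/16}$ and
$F_i(v)=\sup_xw(x)^ih(x,v)$. For $1\le i\le8$ we have
$w(x)^i\le w(x-tv_1)^ie^{ct|v_1|/2}$, so \eqref{duh} yields
\begin{equation}\label{Fi}
F_i(v)\le\sup_x\int_0^\infty e^{-ct/2}\big(w^i\Q^+(h,h)\big)(x-tv_1,v)\dd t .
\end{equation}

\emph{First step: $F_2$ is integrable.} By \eqref{Fi},
$F_1\le|v_1|^{-1}\int w\,\Q^+(h,h)\dd x$. Hence $\int_{|v_1|>1}F_1\dd v\le C$
and $\overline{F_1}(\xi)\le C/|\xi|$. For $0<\tau\le1$, the function
$F^\tau=F_1\one_{|v_1|>\tau}$ therefore satisfies
$\|F^\tau\|_{L^1}\le C(1+|\log\tau|)$. Let $h_\tau=h\one_{|v_1|\le\tau}$, so that
$\|h_\tau(x)\|_{L^1}\le C\tau$ by \eqref{hbar}. We have
$$w^2\Q^+(h,h)\le\Q^+(F^\tau,F^\tau)+2w^2\Q^+(h_\tau,h),$$
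and \eqref{Fi} gives
$$F_2\le C\Q^+(F^\tau,F^\tau)+\frac2{|v_1|}\int_\R w^2\Q^+(h_\tau,h)\dd x .$$
By \eqref{marg}, $\overline{F_2}(\xi)\le C(1+|\log\tau|)^2+C\tau/|\xi|$ a.e. We
use this with $\tau=2^{-j}$ on the set $2^{-j-1}<|\xi|\le2^{-j}$, and obtain
$\int_{|v_1|\le1}F_2\dd v\le C$. Since $F_2\le F_1$, it follows that
$\|F_2\|_{L^1}\le C$.

\emph{Second step: $F_8$ is bounded.} By \eqref{Fi}, $F_4\le C\Q^+(F_2,F_2)$
and $F_8\le C\Q^+(F_4,F_4)$. Lemma \ref{twice} then gives $F_8\le C$ a.e. In
particular $h(a,\cdot)\le C$ a.e. As $a$ is arbitrary and $h(\cdot,v)$ is
continuous, the proof is complete.
\end{proof}

\subsection{Entropy production and behaviour at infinity}

Let $M$ be a Maxwellian with $\int v_1M\dd v=1$ and $\int v_1^2M\dd v=p$, and
let $u\in(0,p)$ be the first component of its mean velocity. Its density is
$1/u$ and its temperature is $u(p-u)$, so
\begin{equation}\label{HM}
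H(M)=-\frac52\log u-\frac32\log(p-u)-\frac32(1+\log2\pi).
\end{equation}
In particular $\frac{\mathrm d}{\mathrm du}H(M_u)=(8u-5)/(2T_u)$. Thus $\M$ is
the only minimizer of $H$ among the $M_u$. Since $T_{5/8+s}<T_{5/8-s}$ for
$s>0$, we also have
$$\delta_\eps:=H(M_-)-H(M_+)=\int_{-\eps}^\eps\frac{4s}{T_{5/8+s}}\dd s>0,
\qquad\lim_{\eps\to0}\delta_\eps=0 .$$

\begin{prop}\label{entropy}
Suppose that $f$ is neither $M_-$ nor $M_+$. Then there are sequences
$x_n^\pm\to\pm\infty$ such that $f(x_n^\pm)\to M_\pm$ in $L^1_1$. Moreover
$$H(M_+)\le H(f(x))\le H(M_-)\quad\text{for all }x,\qquad
\int_\R D(f(x))\dd x\le\delta_\eps .$$
\end{prop}

\begin{proof}
For $0<\gamma<1/2$ let $f_\gamma=f+\gamma e^{-|v|^2}$. By Proposition
\ref{pointwise}, $|\log f_\gamma|\le C+|\log\gamma|+|v|^2$. Since
$\int v_1f_\gamma\dd v$ is constant, we get
$$\frac{\mathrm d}{\mathrm dx}H(f_\gamma)=\int\Q(f,f)\log f_\gamma\dd v
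=-D(f_\gamma)+O(\gamma|\log\gamma|)$$
uniformly in $x$. Dominated convergence and Fatou's lemma give
\begin{equation}\label{Hth}
\int_a^bD(f(x))\dd x\le H(f(a))-H(f(b)),\qquad a<b .
\end{equation}
So $H(f(x))$ is nonincreasing. It is bounded, hence $D(f(x))$ is integrable, and
we may choose $x_n^\pm\to\pm\infty$ with $D(f(x_n^\pm))\to0$.

By Lemma \ref{compact}, along subsequences $f(x_n^\pm)$ converge in $L^1_1$ to
Maxwellians $G_\pm$, and $H(f(x_n^\pm))\to H(G_\pm)$. By Proposition
\ref{pointwise} these limits satisfy \eqref{flux} and \eqref{eflux}, so they
belong to $\{M_-,M_+\}$. If $G_-=G_+$, then $D(f(x))=0$ a.e.\ by \eqref{Hth}. In
that case $\Q(f,f)=0$ and $f\equiv G_-$, which is excluded. Hence $G_-\ne G_+$.
Since $H(G_-)\ge H(G_+)$ and $\delta_\eps>0$, we have $G_\pm=M_\pm$. The
remaining assertions follow from \eqref{Hth}.
\end{proof}

\section{Convergence and uniqueness results}\label{sec:unique}

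From now on all constants are absolute, unless a dependence is indicated. We
measure the distance to the sonic Maxwellian by
$$d(g)=\int_{\R^3}|v_1|\,|g-\M|\dd v .$$
Along a steady flow, $x\mapsto d(f(x))$ is continuous.

\subsection{Two consequences of the entropy production}

The next two lemmas concern functions of $v$ alone. Their constants do not
depend on the density.

\begin{lem}\label{rate}
For every nonzero $g\ge0$ in $L^1_1$ we have
$P(g)\le64\,\rho(g)N(g)+4D(g)$.
\end{lem}

\begin{proof}
We omit the argument $g$. Let $\lambda=8N/\rho$ and $A=\{|v_1|>\lambda\}$, so
that $\int_Ag\dd v\le\rho/8$. Set
$$X=\iiint|q|\,gg_*\one_A(v')\one_A(v'_*),\qquad
Y=\iiint|q|\,g'g'_*\one_A(v')\one_A(v'_*),$$
where the integrals are taken with respect to $\mathrm d\sigma\dd v\dd v_*$. By
Lemma \ref{sphere}(i), $X\ge P-4\lambda\rho^2=P-32\rho N$. The triangle
inequality gives $\rho|q|\le\nu_g(v)+\nu_g(v_*)$. Exchanging pre- and
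post-collisional velocities, we thus get
$$Y=\iint_{A\times A}|q|\,gg_*\dd v\dd v_*\le\frac{2P}\rho\int_Ag\dd v\le\frac P4 .$$
Finally $X\le2Y+2D$ by \eqref{hell}. Hence $P-32\rho N\le P/2+2D$.
\end{proof}

\begin{lem}\label{peaks}
There are constants $\eta_0,\nu_0,c_2>0$ and $K\ge3$ such that every $g\ge0$ in
$L^1_1$ with $d(g)\le2\eta_0$ satisfies
$$\nu_g(v)\ge\nu_0\jb v,\qquad
D(g)\ge c_2\int_{\{g>K\}}\jb v\,g\log g\dd v .$$
\end{lem}

\begin{proof}
Let $B$ be the unit ball centred at $(2,0,0)$. Put $\mu=\frac12\min_B\M$ and
$\eta_0=\mu|B|/4$, and let $G=\{v\in B\,;\ g(v)\ge\mu\}$. On $B\setminus G$ we
have $|v_1||g-\M|\ge\mu$, so $|G|\ge|B|/2$. Consequently there is an absolute
$c_1>0$ such that
\begin{equation}\label{G}
\int_G|v-v_*|\dd v_*\ge c_1\jb v\qquad\text{for all }v .
\end{equation}
This proves the first claim, with $\nu_0=\mu c_1$.

Fix $v$, and consider the measure
$\mathfrak m=|v-v_*|\one_B(v_*)\dd\sigma\dd v_*$. By Lemma \ref{sphere}(i), the
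image of $\mathfrak m$ under $v'_1$ has a density at most $|B|$. By Lemma
\ref{carleman}, its image under $v'$ has a density at most $1/|w-v|$ at the point
$w$. For $\lambda,t>0$, the set $Z=\{w\,;\ g(w)>\lambda,\ |w_1|>t\}$ has measure
at most $N(g)/(\lambda t)$, and $N(g)\le N(\M)+2\eta_0$. Therefore
$$\mathfrak m\{g'>\lambda\}\le2t|B|+\int_Z\frac{\mathrm dw}{|w-v|}
\le2t|B|+C(\lambda t)^{-2/3}.$$
We fix $t$ small, then $\lambda$ large, so that this is at most $c_1/4$. The same
bound holds for $g'_*$. In view of \eqref{G}, the set of $(v_*,\sigma)$ such that
$$g_*\ge\mu,\qquad g'\le\lambda,\qquad g'_*\le\lambda$$
has $\mathfrak m$-measure at least $c_1\jb v/2$.

Let $K=\max(3,(2\lambda^2/\mu)^2)$. If $g(v)>K$, then on this set
$$(gg_*-g'g'_*)\log\frac{gg_*}{g'g'_*}\ge\frac{\mu g}2\log\frac{\mu g}{\lambda^2}
\ge\frac\mu4\,g\log g .$$
Integrating, we obtain the second claim with $c_2=\mu c_1/32$.
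\end{proof}

\subsection{Sonic limit}

We can now prove the main estimate of the paper.

\begin{theo}\label{sonic}
We have
$\displaystyle\lim_{\eps\to0}\ \sup_{f\in\Se}\ \sup_{x\in\R}\ d(f(x))=0$.
\end{theo}

\begin{proof}
Otherwise there are $\eta\in(0,\eta_0]$, $\eps_n\to0$ and
$f_n\in\mathscr S_{\eps_n}$ such that $\sup_xd(f_n(x))>\eta$. For $n$ large the
two end states satisfy $d(M_\pm)<\eta$, so Proposition \ref{entropy} applies to
$f_n$. By continuity $d(f_n(x))$ takes the value $\eta$. After a translation,
$$d(f_n(0))=\eta .$$
Write $\delta_n=\delta_{\eps_n}$ and $\rho_n(x)=\rho(f_n(x))$. Let $I_n=[0,b_n]$
be the interval such that $\int_{I_n}\rho_n\dd x=1$. We have no lower bound on
its length, and we shall not need one.

\emph{First step: $|v_1|f_n$ is almost constant on $I_n$.} Let
$\Delta_n=\int_{I_n}\|\Q(f_n,f_n)\|_{L^1}\dd x$, which is finite. By \eqref{BE},
\begin{equation}\label{osc}
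\int|v_1|\,|f_n(x)-f_n(0)|\dd v\le\Delta_n,\qquad x\in I_n .
\end{equation}
In particular $N(f_n(x))\le N_0+\Delta_n$ on $I_n$, with $N_0=N(\M)+\eta_0$. We
combine \eqref{hell}, Proposition \ref{entropy} and Lemma \ref{rate} to get
$$\Delta_n^2\le4\delta_n\int_{I_n}P(f_n)\dd x
\le4\delta_n\big(64(N_0+\Delta_n)+4\delta_n\big).$$
Hence $\Delta_n\to0$.

\emph{Second step: choice of a good point.} The measure $\rho_n\dd x$ is a
probability measure on $I_n$. With respect to it, the mean of $E(f_n)$ is at most
$16$ by \eqref{rhoE}, and the mean of $D(f_n)/\rho_n$ is at most $\delta_n$. So
there is $y_n\in I_n$ such that $g_n=f_n(y_n)$ satisfies
$$E(g_n)\le64,\qquad D(g_n)\le4\delta_n\,\rho(g_n).$$
By \eqref{osc},
\begin{equation}\label{deta}
\lim_{n\to\infty}d(g_n)=\eta ,
\end{equation}
and Lemma \ref{peaks} applies to $g_n$ for $n$ large. We split the mass of $g_n$
into three parts: the part in $\{g_n>K\}$, the rest of the part within distance
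$1$ of the mean velocity, and what remains. This gives
$$\rho(g_n)\le\frac{D(g_n)}{c_2}+\frac{4\pi}3K+E(g_n)
\le\frac{4\delta_n}{c_2}\,\rho(g_n)+C .$$
Thus $\rho(g_n)$ is bounded. It follows that $D(g_n)\to0$, that $g_n$ is bounded
in $L^1_2$ by Lemma \ref{energy}, and that
$\int_{\{g_n>K\}}\jb vg_n\log g_n\dd v\to0$ by Lemma \ref{peaks}. By Lemma
\ref{compact}, a subsequence of $(g_n)$ converges in $L^1_1$ and a.e.\ to a
Maxwellian $M$, and $H(g_n)\to H(M)$.

\emph{Third step: identification of the limit.} We have $\int v_1M\dd v=1$, and
$p:=\int v_1^2M\dd v\le1$ by Fatou's lemma. By Proposition \ref{entropy},
$H(g_n)$ lies between the entropy fluxes of the two end states, which both tend
to $H(\M)$. So $H(M)=H(\M)$. On the other hand, with $u$ as in \eqref{HM},
$$H(M)\ge H(M_u)\ge H(\M),$$
and both inequalities are equalities only if $p=1$ and $u=5/8$. These two
conditions must therefore hold.

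Since $p=1$, Scheff\'e's lemma shows that $v_1^2g_n\to v_1^2M$ in $L^1$. By
Cauchy--Schwarz and the bound in $L^1_2$, we also have $v_1v_ig_n\to v_1v_iM$ in
$L^1$ for $i=2,3$. Hence $M$ satisfies \eqref{flux}, and $M=\M$. Then
$d(g_n)\to0$ along the subsequence, which contradicts \eqref{deta}.
\end{proof}

The distance $d$ gives little weight to small values of $v_1$. It is
nevertheless enough to rule out dense layers.

\begin{cor}\label{density}
For $\eps$ small enough, every $f\in\Se$ satisfies $\nu_f\ge\nu_0\jb v$ and
$\sup_x\rho(x)\le16/5$.
\end{cor}

\begin{proof}
Let $\eta=\min(\eta_0,\nu_0/32)$, and take $\eps$ so small that $d(f(x))\le\eta$
for all $f\in\Se$ and all $x$. Lemma \ref{peaks} gives the bound on $\nu_f$. Let
$R=\sup_x\rho(x)$, which is finite. By \eqref{duh} and \eqref{marg},
$\overline{f(x)}\le R^2/\nu_0$. As $\rho(\M)=8/5$, we get for every $t>0$
$$\rho(x)=\int_{|v_1|\le t}f\dd v+\int_{|v_1|>t}f\dd v
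\le\frac{2tR^2}{\nu_0}+\frac\eta t+\frac85 .$$
The choice $t=\nu_0/(8R)$ yields $R\le R/2+8/5$.
\end{proof}

For small $\eps$, the estimates of Section \ref{sec:apost} therefore hold with
constants which are uniform over $\Se$ and independent of $\eps$.

\subsection{High-energy tails}

We introduce the Hilbert space $\mathcal H=L^2(\M^{-1}\mathrm dv)$, with scalar
product $(\cdot,\cdot)$, and the norm $|g|_\nu=(\jb vg,g)^{1/2}$. Note that
$\M$ decays like $\exp(-\frac{32}{15}|v|^2)$, up to a linear term in the
exponent.

\begin{theo}\label{strong}
For $\eps$ small enough, every $f\in\Se$ satisfies $f(x,v)\le Ce^{-3|v|^2/2}$.
Moreover
$$\omega(\eps):=\sup_{f\in\Se}\ \sup_{x\in\R}|f(x)-\M|_\nu\longrightarrow0
\qquad\text{as }\eps\to0 .$$
\end{theo}

\begin{proof}
All limits in this proof are taken as $\eps\to0$, uniformly over $f\in\Se$.

\emph{First step: uniform convergence.} Let $g=f-\M$ and
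$G(v)=\sup_x|g(x,v)|$. By Corollary \ref{density} and Proposition
\ref{pointwise}, $G\le C_l\jb v^{-l}$ for every $l$. Together with Theorem
\ref{sonic}, this gives $\sup_x\|g(x)\|_{L^1_1}\to0$. Now
$$v_1\partial_xg+\nu_fg=\Q^+(g,f+\M)-\nu_g\M .$$
Since $f+\M\le C\jb v^{-3}$, Lemma \ref{carleman} shows that
$$|\Q^+(g,f+\M)(v)|\le C\int\frac{|g(w)|}{|v-w|}\dd w
\le C\|g\|_{L^\infty}^{1/3}\|g\|_{L^1}^{2/3}.$$
Also $|\nu_g|\M\le C\|g\|_{L^1_1}$. As $g$ is bounded and $\nu_f\ge\nu_0$,
integration along characteristics gives $\|G\|_{L^\infty}\to0$. Consequently
$\|G\|_{L^1_l}\to0$ for every $l$.

\emph{Second step: a Gaussian moment.} Let $F(v)=\sup_xf(x,v)\le\M+G$. By
\eqref{duh},
\begin{equation}\label{sub}
\nu_0\jb vF\le\Q^+(F,F).
\end{equation}
Set $b_n=\int F\jb v^{2n+1}\dd v$. We multiply \eqref{sub} by $\jb v^{2n}$ and
use \eqref{povz} together with $|q|\le\jb v\jb{v_*}$. This gives
$$\nu_0b_n\le\frac1{n+1}\sum_{i=0}^n\binom ni\,b_i\,b_{n-i},\qquad n\ge1 .$$
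Let $A=1+\int\M\jb ve^{3\jb v^2/2}\dd v<\infty$, and fix an integer
$n_0>4A/\nu_0$. By the first step, $\sum_{n<n_0}(3/2)^nb_n/n!\le A$ for $\eps$
small. For $L\ge n_0$ and $0\le\beta\le3/2$, the polynomial
$J_L(\beta)=\sum_{n\le L}\beta^nb_n/n!$ then satisfies
$$J_L(\beta)\le A+\frac{J_L(\beta)^2}{\nu_0n_0}.$$
This excludes the value $J_L(\beta)=2A$. Since $J_L(0)\le A$, we get
$J_L(3/2)<2A$ by continuity. Letting $L\to\infty$, we see that
$\widetilde F=Fe^{3|v|^2/2}$ satisfies $\|\widetilde F\|_{L^1}\le2A$.

\emph{Third step: conclusion.} Since $|v|^2\le|v'|^2+|v'_*|^2$, \eqref{sub}
implies $\nu_0\widetilde F\le\Q^+(\widetilde F,\widetilde F)$. By Lemma
\ref{twice}, $\widetilde F\le C$, which is the first assertion. Thus
$G\le Ce^{-3|v|^2/2}$. As $3>32/15$ and $\|G\|_{L^\infty}\to0$, dominated
convergence gives $|G|_\nu\to0$.
\end{proof}

\subsection{Uniqueness}

Let $\mathscr Lh=2\Q(\M,h)$. We recall the following classical facts, see
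\cite[Chapter 7]{CIP} and \cite[Sections 2 and 3]{MZ}. The operator $\mathscr L$
is self-adjoint in $\mathcal H$, with domain $\{h\,;\ \jb vh\in\mathcal H\}$. Its
kernel is $\mathscr N=\operatorname{Span}(1,v_1,v_2,v_3,|v|^2)\M$ and its range
is $\mathscr N^\perp$. Denote by $\Pi$ the orthogonal projection on $\mathscr N$,
and let $h^\perp=h-\Pi h$. There are $\lambda_0,C>0$ such that
\begin{equation}\label{gap}
-(\mathscr Lh,h)\ge\lambda_0|h^\perp|_\nu^2,\qquad
|(\Q(g,h),\varphi)|\le C|g|_\nu|h|_\nu|\varphi^\perp|_\nu .
\end{equation}
The symmetric operator $\Pi v_1\Pi$ on $\mathscr N$ has the eigenvalues $u-c$,
$u$ (three times) and $u+c$, where $u$ is the velocity of $\M$ and
$c=\sqrt{5T_u/3}$ is its sound speed \cite{CGS,LY1}. Here $u=c=5/8$, so the kernel
of $\Pi v_1\Pi$ in $\mathscr N$ is spanned by one vector $r\ne0$.

As $v_1r\in\mathscr N^\perp$, there is a unique $\chi\in\mathscr N^\perp$ in the
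domain of $\mathscr L$ such that $\mathscr L\chi=-v_1r$. It satisfies
$(v_1r,\chi)=-(\mathscr L\chi,\chi)>0$. We define
$$\ell(g)=(v_1g,\chi),$$
a linear form which is continuous for $|\cdot|_\nu$.

\begin{prop}\label{phase}
For $\eps$ small enough, if $f,g\in\Se$ and $\ell(f(0))=\ell(g(0))$, then $f=g$.
\end{prop}

\begin{proof}
Let $h=f-g$ and $\omega=\omega(\eps)$. Then
\begin{equation}\label{diff}
v_1\partial_xh=\mathscr Lh+S,\qquad S=\Q(f+g-2\M,h),\qquad\Pi(v_1h)=0,
\end{equation}
where the last identity expresses that $f$ and $g$ have the same fluxes. The
Gaussian bound of Theorem \ref{strong} justifies the computations below. By
\eqref{gap}, $|(S,\varphi)|\le C\omega|h|_\nu|\varphi^\perp|_\nu$.

Write $\Pi h=\alpha r+h^\flat$ with $h^\flat\perp r$. By \eqref{diff},
$\Pi v_1h^\flat=-\Pi v_1h^\perp$. Since $\Pi v_1\Pi$ is invertible on the
orthogonal complement of $r$ in $\mathscr N$, we get
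$|h^\flat|_\nu\le C|h^\perp|_\nu$. The function $a(x)=\ell(h(x))$ is thus equal
to $\alpha\,(v_1r,\chi)+O(|h^\perp|_\nu)$, and
\begin{equation}\label{macro}
|h|_\nu\le C\big(|a|+|h^\perp|_\nu\big).
\end{equation}

Let $w=e^{-2\kappa|x|}$ with $\kappa=\sqrt\omega$. Set
$\|h\|^2=\int w|h|_\nu^2\dd x<\infty$, and $\|a\|^2=\int wa^2\dd x$ for scalar
functions. Since $(h,v_1r)=(v_1h,r)=0$,
$$a'=(h,\mathscr L\chi)+(S,\chi)=(S,\chi),\qquad\text{so that}\qquad
|a'|\le C\omega|h|_\nu .$$
As $a(0)=0$, an integration by parts on each half-line gives
$\|a\|\le\kappa^{-1}\|a'\|$. Hence
\begin{equation}\label{a}
\|a\|\le C\sqrt\omega\,\|h\| .
\end{equation}
Next, \eqref{diff} and \eqref{gap} give
$$\frac12\frac{\mathrm d}{\mathrm dx}(v_1h,h)+\lambda_0|h^\perp|_\nu^2
\le C\omega|h|_\nu|h^\perp|_\nu .$$
Because $\Pi(v_1h)=0$, we have
$|(v_1h,h)|=|(v_1h,h^\perp)|\le|h|_\nu|h^\perp|_\nu$. We multiply by $w$ and
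integrate by parts to find
\begin{equation}\label{micro}
\lambda_0\|h^\perp\|\le(\kappa+C\omega)\|h\| .
\end{equation}
For $\omega\le1$, the estimates \eqref{macro}, \eqref{a} and \eqref{micro} yield
$\|h\|\le C\sqrt\omega\,\|h\|$. By Theorem \ref{strong}, $h=0$ if $\eps$ is small
enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $\eps^\sharp\le1/4$ such that Theorem \ref{existence}, Theorem
\ref{strong} and Proposition \ref{phase} hold for $\eps<\eps^\sharp$. Applied to
the constant solutions, Proposition \ref{phase} shows that
$\ell(M_-)\ne\ell(M_+)$. Let $\ell_0$ be the mean of these two numbers.

Let $f\in\Se\setminus\{M_-,M_+\}$. By Proposition \ref{entropy} and the Gaussian
bound, $\ell(f(x_n^\pm))\to\ell(M_\pm)$. The function $x\mapsto\ell(f(x))$ is
continuous, so it takes the value $\ell_0$ at some point $x_f$. The same holds
for $\mathcal F_\eps$ at some point $x_0$. By Proposition \ref{phase},
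$f(\cdot+x_f)=\mathcal F_\eps(\cdot+x_0)$.
\end{proof}

\appendix

\section{Properties of the gain operator}\label{app:gain}

We gather here some classical facts which are specific to hard spheres in three
dimensions. Their proofs are short, and we include them.

\begin{lem}\label{sphere}
Fix $v\ne v_*$, and let $S=\jb v^2+\jb{v_*}^2$. The following statements hold for
$v'$, and also for $v'_*$.
\begin{enumerate}
\item[(i)] For every $n\in\Sp$ and every $\varphi\ge0$,
$\ |q|\int_{\Sp}\varphi(v'\cdot n)\dd\sigma\le\int_\R\varphi$.
\item[(ii)] For every $w\in\R^3$, $\ |q|\int_{\Sp}|v'-w|^{-1}\dd\sigma\le2$.
\item[(iii)] For every convex function $\Psi$ on $[0,\infty)$,
\begin{equation}\label{povz}
\int_{\Sp}\Psi\big(\jb{v'}^2\big)\dd\sigma\le\frac1S\int_0^S\Psi(z)\dd z .
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
The point $v'$ is uniformly distributed on a sphere of diameter $|q|$. By
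Archimedes' theorem, $v'\cdot n$ is uniformly distributed on an interval of
length $|q|$, which gives (i). Point (ii) is Newton's theorem. Finally
$\jb{v'}^2=\frac S2+\frac{|q|}2(v+v_*)\cdot\sigma$ is uniformly distributed on a
subinterval of $[0,S]$ centred at $S/2$. The mean of a convex function over such
an interval is nondecreasing in its length, which gives (iii).
\end{proof}

Recall that $\int\Q^+(f,g)\varphi\dd v=\iiint|q|fg_*\varphi(v')
\dd\sigma\dd v\dd v_*$. For $f,g\ge0$ and $n\in\Sp$, point (i) thus gives
\begin{equation}\label{marg}
\int_{\{v\cdot n=\xi\}}\Q^+(f,g)\le\|f\|_{L^1}\|g\|_{L^1}
\qquad\text{for a.e. }\xi\in\R .
\end{equation}
In particular $\overline{\Q^+(f,g)}\le\|f\|_{L^1}\|g\|_{L^1}$.

\begin{lem}[Carleman \cite{Ca}]\label{carleman}
Let $\Gamma(w,v)$ be the plane through $w$ orthogonal to $w-v$. For
$g,\varphi\ge0$ and $v\in\R^3$,
$$\iint|q|\,g(v_*)\varphi(v')\dd\sigma\dd v_*
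=\frac1\pi\int_{\R^3}\frac{\varphi(w)}{|w-v|}\Big(\int_{\Gamma(w,v)}g\Big)\dd w .$$
Consequently, for $f,g\ge0$ and a.e.\ $w$,
$$\Q^+(f,g)(w)=\frac1\pi\int_{\R^3}\frac{f(v)}{|w-v|}
\Big(\int_{\Gamma(w,v)}g\Big)\dd v .$$
\end{lem}

\begin{proof}
Write $v'=v+tn$ with $n\in\Sp$ and $t=(v_*-v)\cdot n>0$. Then
$|q|\dd\sigma=\pi^{-1}t\dd n$, where $\mathrm dn$ is the surface measure. For
fixed $n$, we integrate in $v_*$ over the planes $(v_*-v)\cdot n=t$. It remains
to note that $t\dd t\dd n=|w-v|^{-1}\dd w$ for $w=v+tn$.
\end{proof}

\begin{lem}\label{twice}
If $G\ge0$ and $0\le F\le\lambda\Q^+(G,G)$, then
$\Q^+(F,F)\le\lambda^2\|G\|_{L^1}^4$ a.e.
\end{lem}

\begin{proof}
By \eqref{marg} and Fubini's theorem,
$\int_{\Gamma(w,v)}F\le\lambda\|G\|_{L^1}^2$ for a.e.\ $(w,v)$. By Lemma
\ref{sphere}(ii), $\int F(v)|w-v|^{-1}\dd v\le2\lambda\|G\|_{L^1}^2$ for every
$w$. We conclude with Lemma \ref{carleman}.
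\end{proof}

We also use the following regularity result.

\begin{theo}[Bouchut--Desvillettes \cite{BD}]\label{BD}
There is $C>0$ such that
$$\|\Q^+(g,g)\|_{H^1(\R^3)}\le
C\big(\|\jb v^2g\|_{L^2}^2+\|g\|_{L^1_2}^2\big).$$
\end{theo}

\section{A compactness lemma}\label{app:comp}

\begin{lem}\label{compact}
Let $(g_n)$ be a sequence of nonnegative functions which is bounded in $L^1_2$.
Assume that $\int v_1g_n\dd v=1$ and that, for some $K\ge3$,
$$D(g_n)\to0,\qquad\int_{\{g_n>K\}}\jb v\,g_n\log g_n\dd v\to0 .$$
Then a subsequence converges in $L^1_1$ and a.e.\ to a Maxwellian $M$, and along
this subsequence $H(g_n)\to H(M)$.
\end{lem}

\begin{proof}
Let $\widehat g_n=g_n\one_{g_n\le K}$, so that
$\|g_n-\widehat g_n\|_{L^1_1}\to0$. The sequence $(\widehat g_n)$ is bounded in
$L^\infty\cap L^1_2$. Up to a subsequence, $g_n$ thus converges weakly in $L^1_1$
to some $g\in L^\infty\cap L^1_2$ with $\int v_1g\dd v=1$. Then
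$\nu_{g_n}\to\nu_g>0$ at every point.

For $L\ge1$ let $g_n^L=\widehat g_n\one_{|v|\le L}$. The operator $\Q^+$ is
continuous from $L^1_1\times L^1_1$ to $L^1$, so
$$\|\Q^+(g_n,g_n)-\Q^+(g_n^L,g_n^L)\|_{L^1}\le C/L+o(1).$$
For fixed $L$, the functions $\Q^+(g_n^L,g_n^L)$ are supported in a fixed ball,
and they are bounded in $H^1$ by Theorem \ref{BD}. Hence $(\Q^+(g_n,g_n))$ is
relatively compact in $L^1$. Moreover $\Q(g_n,g_n)\to0$ in $L^1$ by \eqref{hell}.
After a further extraction,
$$g_n=\frac{\Q^+(g_n,g_n)-\Q(g_n,g_n)}{\nu_{g_n}}$$
converges a.e. Its limit is $g$, and the convergence holds in $L^1_1$ by Vitali's
theorem. Fatou's lemma gives $D(g)=0$, so $g$ is a Maxwellian $M$
\cite[Chapter 3]{CIP}.

It remains to treat the entropy flux. By assumption
$H(g_n)-H(\widehat g_n)\to0$. For $0\le s\le K$ we have
$|s\log s|\le C_Ks\log(2\jb v)+C_K\jb v^{-6}$, as one sees by comparing $s$ with
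$\jb v^{-12}$. With the bound in $L^1_2$, this shows that the functions
$v_1\widehat g_n\log\widehat g_n$ are tight. They are also locally uniformly
bounded, and they converge in measure to $v_1M\log M$. Thus
$H(\widehat g_n)\to H(M)$.
\end{proof}

\end{document}
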